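# Holes on a finite bridge: null correlators to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four-point functions of half-BPS operators in planar $\mathcal N=4$ sYM in the null limit, with finitely many propagators on each edge. Their flux-tube description requires a measure and a form factor for holes, so far known only from a fit through two loops. We derive both in closed form, to all orders in the coupling, from the large-spin limit of the hexagon formula for structure constants. The main step is an identity that turns the sum over mirror magnons on a bridge of length $\ell$ into an integral over $\ell-1$ holes. It gives the twist-$K$–twist-2 correlator for every $K$ with no free parameter. It also removes the three-loop mismatch at $K=3$, and it completes and corrects the four-loop predictions. The same calculation yields the interaction between holes of the two channels, which fixes the twist-$K$–twist-$K$ correlator within the flux-tube picture. We conjecture that the resulting formula holds for four arbitrary bridges. It reproduces all three-loop logarithms and, for long bridges, the exact null octagon with its constant term.

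## 1 Introduction

A four-point function of half-BPS operators in planar $\mathcal N=4$ sYM simplifies when neighboring points become null separated. What remains depends on the *frame*, i.e., on the numbers $\ell_1,\dots,\ell_4$ of propagators in the bridges along the four edges. Two frames are understood at all loops. Bridges of unit length give a Sudakov factor dressed by recoil [4–6], and infinitely long bridges give the square of the null octagon [7,8].

Belitsky [1] proposed to describe the frames in between by holes on the GKP flux tube. He fitted the one-hole measure $\mu$ and the two-hole form factor $F$ through $O(g^4)$. Crossing left a number of *gauge* parameters, which were fixed by uniform transcendentality and by data. The result missed one three-loop coefficient for a bridge of length two, and this was attributed to a breakdown of the flux-tube picture. An all-order construction was posed as an open problem.

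Two recent papers treat the extreme cases. Ref. [2] assigns a separate gas of holes to each bridge and shows that it becomes Gaussian on an infinitely long one. It constructs quadratic couplings that give the double logarithm of the octagon at any coupling. Single logarithms are there reduced to a gauge-fixing principle, and the constant term is only partly accounted for. Georgoudis [3] takes the large-spin limit of the hexagon formula for twist two and unit bridges, and obtains the hard function. He leaves longer bridges and higher twist open.

Here we treat bridges of any length and exchanged operators of any twist. The form factor turns out to be elementary,

$$
F(u,v)=\frac{u-v}{g}\,\tanh\big[\theta(u)-\theta(v)\big],\qquad 
\theta(u)=\frac14\log\frac{\cosh\pi(u+2g)}{\cosh\pi(u-2g)} . \tag{1.1}
$$

The measure and the cross-channel weight are given in (5.8) and (5.9), and the correlator in (7.1). No gauge parameters appear.

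Our input is the hexagon formula [9–11], which is a well-tested conjecture. As in [3], we drop wrapping corrections at large spin and take the limit inside the mirror sums and integrals. We work to all orders in perturbation theory. On this basis the results have three different statuses.

- For $\ell_1=\ell_3=1$ the correlator is derived with no further assumption. This covers the twist-$K$–twist-2 family of [1].
- For $\ell_4=1$, which covers the twist-$K$–twist-$K$ family, we also use the flux-tube reading of the OPE on which [1] is built.
- When all four bridges exceed one, the formula is a conjecture that we test.

Sections 2 and 3 collect the perturbative and spectral data. Section 4 takes the large-spin limit of the structure constants, and Sect. 5 converts it into a gas of holes. Sections 6 and 7 construct and test the correlators. Two proofs and the weak-coupling expansions are placed in appendices.

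## 2 Null correlators and data

Let $\ell_1,\dots,\ell_4\ge1$ count the propagators on the edges $12,23,34,41$, with none on the diagonals. We write $\mathcal G_{\ell_1\ell_2\ell_3\ell_4}$ for the null limit of this component of the correlator, divided by its Born value. With $g^2=g_{\rm YM}^2N_c/(4\pi)^2$,

$$
\log\mathcal G=\sum_{m,n}c_{mn}(g)L_u^mL_v^n,\qquad 
L_u=\log\frac{x_{12}^2x_{34}^2}{x_{13}^2x_{24}^2},\quad L_v=\log\frac{x_{23}^2x_{41}^2}{x_{13}^2x_{24}^2}. \tag{2.1}
$$

The two families of [1] are $\mathcal G_{[K,2]}=\mathcal G_{1,K-1,1,1}$ and $\mathcal G_{[K,K]}=\mathcal G_{1,K-1,K-1,1}$. From now on $u$ and $v$ denote rapidities.

Set $D_{u}=\partial/\partial L_{u}$, $D_v=\partial/\partial L_v$ and $\hat\Gamma_\ell(j)=e^{-\gamma_{\rm E}j}\,\Gamma(\ell-j)$. The shortest frame is [5,6]

$$
\mathcal G_{1111}=H(g)\,\hat\Gamma_1(D_u)^2\,\hat\Gamma_1(D_v)^2\,\mathbb S,\qquad 
\mathbb S=e^{-\mathsf cL_uL_v+\mathsf b(L_u+L_v)}, \tag{2.2}
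$$

where $\mathsf c=\Gamma_{\rm cusp}/2$, $\mathsf b=\Gamma_{\rm virt}/2$, and $H$ is the hard function.

The three-loop data for all frames can be written at once. Let $\alpha$ and $\beta$ count how many of $\ell_2,\ell_4$ equal one and two, respectively. Let $\bar\alpha,\bar\beta$ do the same for $\ell_1,\ell_3$. The integrands are known [12], and Eqs. (3.33)–(3.36) of [13] display their dependence on the bridges. Once power-suppressed integrals are dropped, $\log\mathcal G$ is a linear combination of $1,\alpha,\bar\alpha,\alpha\bar\alpha,\beta,\bar\beta$. The cases evaluated in Sect. 3.3 of [1] then determine it:

$$
\begin{aligned}
c_{11}&=-2g^2+4\zeta_2g^4-\big[44+5(2+\alpha)(2+\bar\alpha)\big]\zeta_4g^6,\\
c_{10}&=-6\alpha\zeta_3g^4+\big[4\bar\alpha(2+\alpha)\zeta_2\zeta_3+20(2\alpha-\beta)\zeta_5\big]g^6,\\
c_{20}&=(2+\alpha)\zeta_2g^4-4(8+\alpha-\beta)\zeta_4g^6,\qquad 
c_{30}=-\tfrac13(8\alpha+\beta)\zeta_3g^6 .
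\end{aligned}\tag{2.3}
$$

The $c_{0n}$ follow by exchanging barred and unbarred labels. We use (2.3) only as a test.

## 3 Large-spin anomalous dimensions

We use the matrix form of the flux-tube equations [14,15]. With $J_n\equiv J_n(2gt)$ and $m,n\ge1$, define

$$
k_{mn}=\int_0^\infty\!\frac{dt}{t}\frac{J_mJ_n}{e^t-1},\qquad 
k_{0n}=\int_0^\infty\!\frac{dt}{t}\frac{J_0J_n-gt\,\delta_{n1}}{e^t-1},\qquad 
k_{00}=\int_0^\infty\!\frac{dt}{t}\frac{J_0^2-1}{e^t-1},
$$

$$
\kappa_n(u)=\int_0^\infty\!\frac{dt}{t}J_n\frac{J_0-e^{t/2}\cos ut}{e^t-1},\qquad 
\tilde\kappa_n(u)=(-1)^n\!\int_0^\infty\!\frac{dt}{t}J_n\frac{e^{t/2}\sin ut}{e^t-1}. \tag{3.1}
$$

We write $k$ for the matrix, $k_0$ for the vector $(k_{0n})$ and $e_1$ for the first basis vector. We also set $\mathsf n={\rm diag}(n)$ and $\Pi={\rm diag}((-1)^n)$. Subscripts e and o select even and odd indices. Three symmetric matrices will appear:

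$$
(M^{-1})_{mn}=-\frac{(-1)^n}{n}\delta_{mn}-2(-1)^{mn}k_{mn},\quad 
O_{\rm e}=(\mathsf n_{\rm e}^{-1}+4k_{\rm ee})^{-1},\quad O_{\rm o}=(\mathsf n_{\rm o}^{-1}+4k_{\rm oo})^{-1}. \tag{3.2}
$$

They give the known anomalous dimensions and the hole energy [8,15–17],

$$
\Gamma_{\rm cusp}=4g^2M_{11},\quad \Gamma_{\rm virt}=8g(Mk_0)_1,\quad \varepsilon(u)=4g\,(M\kappa(u))_1,\quad \Gamma_{\rm oct}=4g^2(O_{\rm o})_{11}. \tag{3.3}
$$

The corresponding determinants are $\Delta_{\rm BES}=\det(-\Pi\mathsf nM^{-1})$ and $\Delta_{\rm e,o}=\det(\mathsf n\,O_{\rm e,o}^{-1})$. They obey $\Delta\equiv\Delta_{\rm e}\Delta_{\rm o}=[\sinh(4\pi g)/4\pi g]^{1/4}$ [8,15].

Consider an $sl(2)$ operator of twist $K$, spin $S$ and anomalous dimension $2j$. Let $x+1/x=u/g$, with $|x(u)|>1$, and let $x_k^\pm=x(u_k\pm i/2)$ for the Bethe roots $u_k$. Define

$$
B_\pm(x)=\prod_{k=1}^S\Big(1-\frac1{x\,x_k^\mp}\Big),\qquad r=\frac{B_+}{B_-}=1-\frac{ij}{u}+\dots,\qquad 
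f_\pm(u)=\prod_{n\ge1}e^{j/n}\,r(u\pm in)^{\pm1}. \tag{3.4}
$$

Let $Q$ be the Baxter polynomial, and write the product of dressing factors between a magnon and the roots as $\sigma(x^+)/\sigma(x^-)$. With suitable normalizations, zero total momentum and the crossing equation for $\sigma$ [18] give

$$
Q^\pm(u)\equiv Q(u\pm\tfrac i2)=B_\pm(x)B_\pm(1/x),\qquad \sigma(x)\sigma(1/x)=f_+(u)f_-(u). \tag{3.5}
$$

The operator will enter only through

$$
\lambda_\pm(x)=\log\frac{B_\pm(x)\sigma(x)}{\sigma(\infty)}=\sum_{n\ge1}\frac{\lambda_n^\pm}{n}\Big(\frac{\pm i}{x}\Big)^n . \tag{3.6}
$$

At large spin the operator is labeled by $K-2$ hole rapidities $\bar u_h$. The Baxter equation has coefficients $(gx)^Ke^{-2\lambda_\pm}$, and its transfer matrix tends to $-S^2\prod_h(u-\bar u_h)$. It therefore reduces to a first-order equation in each half-plane [19,20]. Up to a constant, and for $\pm{\rm Im}\,u>-\frac12$,

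$$
\begin{aligned}
\log Q^\pm={}&\mp2iu\log S+\sum_h\log\Gamma\big(\tfrac12\mp i(u-\bar u_h)\big)\\
&-K\int_0^\pi\frac{d\vartheta}{\pi}\log\Gamma(1\mp iu+2ig\cos\vartheta)-2\sum_{n\ge1}\lambda_\pm(u\pm in).
\end{aligned}\tag{3.7}
$$

By (3.5), $\lambda_\pm(x)+\lambda_\pm(1/x)$ equals $\log(Q^\pm f_+f_-)$ up to a constant. We project this relation on modes using $e^{\pm iut}=\sum_{n\in\mathbb Z}J_n\,(\pm i/x)^n$, and find

$$
\frac{\lambda_n^\pm}{n}+\sum_mk_{nm}\Big[\big(1+(-1)^{n+m}\big)\lambda_m^\pm+\big((-1)^m-(-1)^n\big)\lambda_m^\mp\Big]=-Z_n\mp i(\Pi\tilde Z)_n .
$$

The sources and the solution are, with $\bar S=Se^{\gamma_{\rm E}}$,

$$
\begin{gathered}
Z=2g\log\bar S\;e_1+2k_0+\sum_h\kappa(\bar u_h),\qquad \tilde Z=\sum_h\tilde\kappa(\bar u_h),\\
\lambda^\pm=\Pi\eta\pm i\tilde\eta,\qquad \eta=MZ,\qquad\tilde\eta=M\tilde Z .
\end{gathered}\tag{3.8}
$$

In particular, $j=2g\eta_1=\Gamma_{\rm cusp}\log\bar S+\frac12\Gamma_{\rm virt}+\frac12\sum_h\varepsilon(\bar u_h)$, which is the known spectrum.

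## 4 Structure constants

### 4.1 Bottom bridge

Consider the structure constant of this operator with two half-BPS operators that are joined by $\ell$ propagators. It depends on $\ell$ only through a factor $\mathcal B_\ell$, the sum over mirror magnons crossing that bridge [9–11]. This sum is a Pfaffian [21], and we write it as an average over a Gaussian Grassmann field:

$$
\mathcal B_\ell=\langle e^{\mathcal I}\rangle_\psi,\qquad 
\mathcal I=\sum_{a\ge1}\int\frac{du}{2\pi ig}\,\mathcal W_a(u)\,\chi(u+\tfrac{ia}2)\chi(u-\tfrac{ia}2),\qquad \chi=\frac{\psi(x)}{x-1/x}, \tag{4.1}
$$

$$
\langle\psi(x)\psi(x')\rangle=\mathsf p(x,x')\equiv\frac{x-x'}{xx'-1}=\frac{u-u'}{g\,xx'\,(1-1/xx')^2}. \tag{4.2}
$$

Schur's identity ${\rm Pf}\,\mathsf p(x_m,x_n)=\prod_{m<n}\mathsf p(x_m,x_n)$ turns (4.1) into the multi-magnon measure, Eqs. (5)–(8) of [11].

The weight $\mathcal W_a$ combines the propagation factor, the $su(2|2)$ transfer matrix and the hexagon phase [9,10]. With $A_\pm=x^\ell B_\pm\sigma$ and $v_n=u+i(n-a/2)$, it reads

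$$
\mathcal W_a=\frac{f_+(v_a)f_-(v_0)}{A_-(v_a)A_+(v_0)}\left[\sum_{n=1}^{a}\Big(\frac{Q^+}{r}-2Q^-\Big)(v_n)+\sum_{n=0}^{a-1}\big(rQ^-\big)(v_n)\right]. \tag{4.3}
$$

At $g=0$ the bracket collapses to the four-term combination of [9].

### 4.2 Large-spin limit

By (3.7), $Q=O(1/S)$ on the real axis. In each term of (4.3) we shift the contour until the argument of $Q$ is real, and drop the shifted integral. This is the step at which the limit is taken inside the sums and integrals.

What survives comes from crossing the cut $[-2g,2g]$:

- The end term $(Q^+/r)(v_a)$ moves down and leaves a clockwise loop.
- The end term $(rQ^-)(v_0)$ moves up and leaves a counterclockwise loop.
- For $0<n<a$ the sum $Q^+/r+rQ^-$ has no cut. We move it to ${\rm Im}\,v_n=\frac12$, where $rQ^-$ is negligible. Then $Q^+/r$ moves down and leaves a clockwise loop.

Equation (3.5) gives $f_+f_-Q^+/r=A_-(x)A_+(1/x)$ and $f_+f_-\,rQ^-=A_+(x)A_-(1/x)$. Hence

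$$
\mathcal I=\oint\frac{dx}{2\pi ix}\Big\{\big[A_-(1/x)\Psi_++A_+(1/x)\Psi_-\big]\psi(x)-\big(x-\tfrac1x\big)A_-(x)A_+(1/x)\Psi_+\Psi_-\Big\},
$$

where $\Psi_\pm(u)=f_\pm(u)^{-1}\sum_{a\ge1}(f_\pm\chi/A_\mp)(u\pm ia)$ are regular on the cut. Introduce

$$
\Theta(x)=A_-(x)\Psi_++A_+(x)\Psi_-=\sum_{a\ne0}\omega_a(u)\chi(u+ia),\qquad 
\omega_{\pm a}(u)=\prod_{n=1}^a\frac{A_\mp(u\pm i(n-1))}{A_\pm(u\pm in)}, \tag{4.4}
$$

with $a>0$ in the last formula. We send $x\to1/x$ in the first term of $\mathcal I$ and symmetrize the second. On a contour just inside the unit circle,

$$
\mathcal I=\oint\frac{dx}{2\pi ix}\Big\{\Theta(x)\psi(1/x)-\tfrac12\big(x-\tfrac1x\big)\Theta(x)\Theta(1/x)\Big\}. \tag{4.5}
$$

The second term is what one obtains by integrating out an independent Grassmann field $\psi'$, coupled as $\Theta\psi'$, with propagator $(x-x')\sum_{n\in\mathbb Z}(xx')^n$. This propagator is the expansion of $\mathsf p(x,x')$ for $|xx'|>1$ minus its expansion for $|xx'|<1$. Moreover, $\mathsf p(1/x,1/x')=\mathsf p(x,x')$. We may therefore omit the second term, provided that all contours are placed outside the unit circle after the contractions are made.

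Now apply Schur's identity, using $\mathsf p(1/x,x')=1/\mathsf p(x,x')$ and the last form in (4.2). The rapidity differences assemble into a Cauchy determinant. The factors $1-1/xx'$ are produced by a bosonic Gaussian field with

$$
\langle\varphi(x)\varphi(x')\rangle=-2\log(1-1/xx'), \tag{4.6}
$$

if each magnon carries $e^{\varphi(u)-\varphi(u+ia)}$. By (4.4), this amounts to the replacement $A_\pm\to A_\pm e^\varphi$. Thus

$$
\begin{gathered}
\mathcal B_\ell=\big\langle\mathcal D[A_\pm e^\varphi]\big\rangle_\varphi,\\
\mathcal D[A_\pm]=\sum_{n\ge0}\frac1{n!}\prod_{m=1}^n\sum_{a_m\ne0}\oint\frac{du_m}{2\pi i}\,\omega_{a_m}(u_m)\;\det_{m,m'}\frac1{u_m+ia_m-u_{m'}},
\end{gathered}\tag{4.7}
$$

with the contours encircling the cut. A similar splitting into a Cauchy determinant and a Gaussian was used for the six-gluon amplitude in [15].

## 5 Flux tube

### 5.1 From magnons to holes

The Fredholm determinant $\mathcal D$ equals a finite-dimensional integral. For arbitrary vectors $\Lambda,\tilde\Lambda$, take

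$$
A_\pm=x^\ell\exp\sum_{n\ge1}\frac{\Lambda_n\pm i\tilde\Lambda_n}{n}\Big(\frac{\pm i}{x}\Big)^n,\qquad j=-2g\Lambda_1 . \tag{5.1}
$$

We prove in Appendix A that, to all orders in $g$,

$$
\mathcal D=e^{-\Lambda k\Lambda-\tilde\Lambda k\tilde\Lambda}\;\hat\Gamma_\ell(j)\int d\mathcal M^0_\ell\;e^{2\Lambda\cdot Y+2\tilde\Lambda\cdot\Pi\tilde Y}. \tag{5.2}
$$

The integral runs over $N=\ell-1$ real rapidities. Here $Y=k_0+\sum_m\kappa(u_m)$, $\tilde Y=\sum_m\tilde\kappa(u_m)$, and

$$
\begin{gathered}
d\mathcal M_\ell^0=\frac{e^{-\ell^2k_{00}}}{N!}\prod_{m=1}^N\frac{du_m}{2\pi}e^{\ell U(u_m)}\prod_{m<n}\frac{(u_m-u_n)\sinh\pi(u_m-u_n)}{\pi},\\
U(u)=\int_0^\pi\frac{d\vartheta}{\pi}\log\frac{\pi}{\cosh\pi(u-2g\cos\vartheta)} .
\end{gathered}\tag{5.3}
$$

Equation (5.2) plays the role that the Borodin–Okounkov formula [22] plays for Toeplitz determinants. As $\ell\to\infty$ we have $\mathcal D\to1$ order by order, because $g^\ell A_\pm$ is a polynomial in $u$ up to $O(g^{\ell+1})$.

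The average over $\varphi$ is now Gaussian. By (3.8) and (4.6) we must set $\Lambda=\Pi\eta+\xi_{\rm e}$ and $\tilde\Lambda=\tilde\eta+\xi_{\rm o}$, with real $\xi$ of weight $\exp(-\frac14\xi\,\mathsf n^{-1}\xi)$. We shift $\xi_{\rm e}\to\xi_{\rm e}-2\eta_{\rm e}$ and $\xi_{\rm o}\to\xi_{\rm o}-2\tilde\eta_{\rm o}$, so that $\Lambda=\xi_{\rm e}-\eta$ and $\tilde\Lambda=\xi_{\rm o}+\Pi\tilde\eta$.

The even rows of $M^{-1}\eta=Z$ and the odd rows of $M^{-1}\tilde\eta=\tilde Z$ reduce the $\xi$-dependent part of the exponent to

$$
-\tfrac14\xi_{\rm e}O_{\rm e}^{-1}\xi_{\rm e}-\tfrac14\xi_{\rm o}O_{\rm o}^{-1}\xi_{\rm o}+\xi_{\rm e}\cdot(2Y-Z)-\xi_{\rm o}\cdot(2\tilde Y-\tilde Z).
$$

Integrating over $\xi$, we obtain

$$
\begin{aligned}
\mathcal B_\ell=\mathcal C\,\hat\Gamma_\ell(j)\int d\mathcal M_\ell^0\,\exp\Big[&(2Y-Z)O_{\rm e}(2Y-Z)-2YMZ\\
&+(2\tilde Y-\tilde Z)O_{\rm o}(2\tilde Y-\tilde Z)+2\tilde YM\tilde Z\Big].
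\end{aligned}\tag{5.4}
$$

The prefactor does not depend on $\ell$:

$$
\mathcal C=\Delta^{-1/2}\exp\big[-\eta k\eta-\eta_{\rm e}\mathsf n^{-1}\eta_{\rm e}-\tilde\eta\,\Pi k\Pi\,\tilde\eta-\tilde\eta_{\rm o}\mathsf n^{-1}\tilde\eta_{\rm o}\big].
$$

### 5.2 Measure and form factor

The bilinear forms built from $O_{\rm e,o}$ can be summed by solving an electrostatic problem on a cylinder. Appendix B gives

$$
8\kappa(u)O_{\rm e}\kappa(v)+8\tilde\kappa(u)O_{\rm o}\tilde\kappa(v)=\log\Xi(u,v)-U(u)-U(v)+2k_{00}, \tag{5.5}
$$

where, with $\theta$ from (1.1),

$$
\Xi(u,v)=\frac{\varpi(u)\varpi(v)}{\cosh^2[\theta(u)-\theta(v)]},\qquad 
\varpi(u)=\left[\frac{\pi\sinh4\pi g}{4g\cosh\pi(u+2g)\cosh\pi(u-2g)}\right]^{1/2}. \tag{5.6}
$$

We insert (5.5) into (5.4) and divide by the case $\ell=1$, which has no integrals. The vector $k_0$ cancels in $2Y-Z$, and the remaining terms involve one or two rapidities at a time. The result is

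$$
\begin{gathered}
\frac{\mathcal B_\ell}{\mathcal B_1}=\frac{\Gamma(\ell-j)}{\Gamma(1-j)}\int d\mathcal M_\ell\prod_{m=1}^{\ell-1}\Big[\bar S^{-\varepsilon(u_m)}\prod_{h=1}^{K-2}w(u_m,\bar u_h)\Big],\\
d\mathcal M_\ell=\frac1{(\ell-1)!}\prod_m\frac{du_m}{2\pi}\mu(u_m)\prod_{m<n}F(u_m,u_n).
\end{gathered}\tag{5.7}
$$

Here $F=\pi^{-1}(u-v)\sinh\pi(u-v)\,\Xi(u,v)$, which is the function (1.1). The other two ingredients are

$$
\mu(u)=\varpi(u)\exp\big[U(u)-2k_{00}-4k_0M\kappa(u)\big], \tag{5.8}
$$

$$
w(u,\bar u)=\exp\big[-2\kappa(u)(M+2O_{\rm e})\kappa(\bar u)+2\tilde\kappa(u)(M-2O_{\rm o})\tilde\kappa(\bar u)\big]. \tag{5.9}
$$

The variables $u_m$ entered as auxiliary integration variables, yet they couple to $\log\bar S$ through the exact hole energy. The factorization of the multi-hole form factor into pairs, which was assumed in [1], is also an output.

With $t_u=\tanh\pi u$, the first orders are

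$$
\begin{aligned}
\mu&=\pi^2(1-t_u^2)\big[1+\pi^2g^2(3t_u^2-1)+\dots\big],\\
F&=\pi(u-v)(t_u-t_v)\big[1+\pi^2g^2\big((t_u+t_v)^2-\tfrac43\big)+\dots\big].
\end{aligned}\tag{5.10}
$$

They agree with [1]. The same functions occur in the one-loop separation-of-variables measure of [23].

At two loops, (1.1) agrees with the fitted form factor except for one coefficient: $\beta_4$ of [1] is $0$ instead of $7/15$. The fit required the ensemble to have unit norm for every number of holes, and the exact ensemble does not have this property. At twist two and $j=0$, Eqs. (6.3) and (6.4) below give $\mathcal B_\ell/\mathcal B_1=1-7\zeta_4g^4+\dots$ for all $\ell\ge2$. Such a factor cannot be absorbed by rescaling $\mu$ and $F$.

## 6 Twist-$K$–twist-2 null correlator

### 6.1 Resummed formula

Let $\ell_1=\ell_3=1$. The channel $x_{23}^2\to0$ is then dominated by twist-two operators of large spin, which are nondegenerate. Changing $\ell_2$ or $\ell_4$ affects neither the conformal blocks nor the bridges adjacent to the exchanged operator. Each term of the spin sum for $\mathcal G_{1111}$ is therefore multiplied by $\mathcal B_{\ell_2}\mathcal B_{\ell_4}/\mathcal B_1^2$.

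At twist two, $\log\bar S=(j-\mathsf b)/2\mathsf c$, so this ratio is a function of $j$. Each term depends on $L_v$ as $e^{jL_v}$, so the ratio can be taken out of the sum with $j\to D_v$. Acting on $\mathbb S$, this sets $\log\bar S=-L_u/2$. Equations (2.2) and (5.7) now give

$$
\mathcal G_{1\ell_21\ell_4}=H\,\hat\Gamma_1(D_u)^2\,\hat\Gamma_{\ell_2}(D_v)\hat\Gamma_{\ell_4}(D_v)\int d\mathcal M_{\ell_2}d\mathcal M_{\ell_4}\;\mathbb S\;e^{\frac12L_u\sum\varepsilon(u)} . \tag{6.1}
$$

The sum runs over the holes of both bridges. The function $H$ is the same as in (2.2), so the log-free term is included. For $\ell_4=1$ this is $\mathcal G_{[K,2]}$ at all loops. General $\ell_4$ gives the two-parameter family proposed for study in the conclusions of [1].

### 6.2 Four loops

We regard the twist-two $\mathcal B_\ell$ as a function of $j$ and $g$, and count $j$ as $O(g^2)$. For $\ell=1$, Eq. (5.4) and the even rows of $M^{-1}\eta=Z$ give

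$$
\log\mathcal B_1=\log\hat\Gamma_1(j)-k_{00}-\tfrac12\log\Delta-2k_0\cdot\eta_{\rm o}-\eta_{\rm o}k\eta_{\rm o}+\eta_{\rm e}k\eta_{\rm e}. \tag{6.2}
$$

This is the case studied in [3], where the constant was obtained from a conjectured relation to the adjacent bridges. Appendix C gives the following expansions through four loops, with $j$-independent terms beyond $g^4$ omitted:

$$
\begin{aligned}
\log\mathcal B_1={}&\tfrac14\zeta_4j^4+\tfrac13\zeta_3j^3+\big(\tfrac14\zeta_2+\tfrac32\zeta_4g^2-\tfrac{25}2\zeta_6g^4\big)j^2\\
&+\big(3\zeta_3g^2-20\zeta_5g^4+175\zeta_7g^6\big)j+7\zeta_4g^4,
\end{aligned}\tag{6.3}
$$

$$
\begin{aligned}
\log\mathcal B_2={}&\tfrac1{48}\zeta_4j^4+\big[\tfrac1{24}\zeta_3+(\tfrac58\zeta_5-\tfrac14\zeta_2\zeta_3)g^2\big]j^3+\big[\zeta_4g^2-(\tfrac{301}{48}\zeta_6+\tfrac32\zeta_3^2)g^4\big]j^2\\
&+\big[(10\zeta_5-\zeta_2\zeta_3)g^4+(\tfrac{20}3\zeta_3\zeta_4+5\zeta_2\zeta_5-140\zeta_7)g^6\big]j,\\
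\log\mathcal B_3={}&\tfrac1{192}\zeta_4j^4+\tfrac5{24}\zeta_5g^2j^3+\tfrac{53}{16}\zeta_6g^4j^2+\big(\tfrac23\zeta_3\zeta_4-5\zeta_2\zeta_5+35\zeta_7\big)g^6j .
\end{aligned}\tag{6.4}
$$

For $\ell\ge4$, $\mathcal B_\ell=1$ at this order.

Define $\Phi(j)=\sum_n\Phi_nj^n=\log\big[\hat\Gamma_1^2\,\mathcal B_{\ell_2}\mathcal B_{\ell_4}/\mathcal B_1^2\big]$. Any power series $\mathcal R$ satisfies

$$
\mathcal R(D_v,D_u)\,\mathbb S=\mathbb S\;e^{-\mathsf c\,\partial_j\partial_{\bar\jmath}}\,\mathcal R(j,\bar\jmath)\Big|_{j=\mathsf b-\mathsf cL_u,\ \bar\jmath=\mathsf b-\mathsf cL_v}, \tag{6.5}
$$

as one checks on exponentials. Taking $\mathcal R=e^{\Phi(j)}\hat\Gamma_1(\bar\jmath)^2$, we find through four loops

$$
\begin{aligned}
c_{20}&=\mathsf c^2\big[\Phi_2+3\mathsf b\Phi_3+4\mathsf c^2\zeta_2(3\Phi_4+\Phi_2^2)\big],\qquad c_{30}=-\mathsf c^3\Phi_3,\\
c_{10}&=\mathsf b-\mathsf c\big[\Phi_1+2\mathsf b\Phi_2(1-2\mathsf c\zeta_2)+\mathsf c^2\zeta_2(6\Phi_3+4\Phi_1\Phi_2)-8\mathsf c^3\zeta_3(2\Phi_4+\Phi_2^2)\big],\\
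c_{01}&=\mathsf b-\mathsf c\big[2\mathsf b\zeta_2(1-2\mathsf c\Phi_2)-2\mathsf c\zeta_2\Phi_1+4\mathsf c^2\zeta_3\Phi_2-42\mathsf c^3\zeta_4\Phi_3\big].
\end{aligned}\tag{6.6}
$$

At $K=3$ the three-loop term of $c_{10}$ is $4\pi^2\zeta_3+20\zeta_5$, as the data require. The fit of [1] gave $\frac{67}{15}\pi^2\zeta_3+20\zeta_5$. The description by holes thus remains valid for a bridge of length two.

The four-loop terms of $\log\mathcal G_{[K,2]}$ are:

| | $K=3$ | $K=4$ | $K\ge5$ |
|---|---|---|---|
| $c_{20}$ | $\frac{6851}{12}\zeta_6-60\zeta_3^2$ | $632\zeta_6-48\zeta_3^2$ | $617\zeta_6-48\zeta_3^2$ |
| $c_{10}$ | $-14\zeta_3\zeta_4-240\zeta_2\zeta_5-70\zeta_7$ | $-104\zeta_3\zeta_4-240\zeta_2\zeta_5-420\zeta_7$ | $-104\zeta_3\zeta_4-240\zeta_2\zeta_5-350\zeta_7$ |
| $c_{01}$ | $-80\zeta_3\zeta_4-160\zeta_2\zeta_5-700\zeta_7$ | $-56\zeta_3\zeta_4-240\zeta_2\zeta_5-700\zeta_7$ | as for $K=4$ |

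The row $c_{10}$ was not determined in [1]. Four-loop predictions for heavy bridges were also made in [2], so we claim no priority for the last column.

Three entries differ from [1], all in the range $K\le4$ that was flagged there as uncertain:

- In $c_{20}$ at $K=3$, we find $\frac{6851}{11340}\pi^6$ in place of $\frac{17201}{28350}\pi^6$.
- In $c_{20}$ at $K=4$, we find $\frac{632}{945}\pi^6$ in place of $\frac{1399}{2100}\pi^6$.
- In $c_{01}$ at $K=3$, we find $-\frac89\pi^4\zeta_3$ in place of $-\frac65\pi^4\zeta_3$.

All other four-loop coefficients that follow from (6.5) agree with [1].

Two of the corrections can be tested without hexagons. First, the four-loop $c_{01}$ in (6.6) involves only those orders of $\Phi_{1,2,3}$ that are fixed by the three-loop data (2.3).

Second, consider the first order at which a bridge differs from an infinite one, namely $L=\ell+1$ loops. At this order $\hat\Gamma_1(D_u)^2$ cancels the Gamma functions in (C.3), and

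$$
\mathcal G_{1\ell11}-\mathcal G_{1\infty11}=2g^{2L}\sum_{n=0}^L\binom{2L-n}{L}\zeta_{2L-n}\frac{(-L_u)^n}{n!}+\dots \tag{6.7}
$$

The sum is the null limit of the $L$-loop ladder integral.

On the field-theory side, we use the four-loop integrand [24] in the form given in [13]. There $\ell_2=3$ differs from $\ell_2=\infty$ only through terms with the numerator $(x_{23}^2)^3$. In such terms the points 2 and 3 are joined to all the others, and planarity forces those to form a ring. If 1 and 4 are neighbors on the ring, we get the ladder with unit coefficient in $(\mathcal G-1)/2$. Otherwise we get power-suppressed products of lower ladders. This confirms (6.7) at $L=4$. Hence the $K=4$ values of $c_{20}$ and $c_{10}$ differ from the $K\ge5$ ones by $15\zeta_6$ and $-70\zeta_7$, as in the table.

## 7 Twist-$K$–twist-$K$ null correlator and general frames

### 7.1 Resummed formula

Set $\ell_4=1$ in (6.1) and read the result in the channel $x_{12}^2\to0$, where $sl(2)$ operators of twist $\ell_2+1$ are exchanged. The operator $\hat\Gamma_{\ell_2}(D_v)\hat\Gamma_1(D_v)$ is the Bessel integral over their spin [1,5], acting on a function of $\log\bar S=-L_v/2$. At fixed rapidities the integrand depends on $L_u$ as $e^{jL_u}$, with the value of $j$ given below (3.8).

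We identify this integrand with the contribution of the operators that have those hole rapidities. Crossing alone fixes only the distribution of the total hole energy, so this is an assumption. It is the one made in [1].

Lengthening bridges 1 and 3 then multiplies the integrand by two copies of (5.7). We obtain the case $\ell_4=1$ of

$$
\boxed{\begin{aligned}
\mathcal G_{\ell_1\ell_2\ell_3\ell_4}={}&H\,\hat\Gamma_{\ell_1}(D_u)\hat\Gamma_{\ell_3}(D_u)\hat\Gamma_{\ell_2}(D_v)\hat\Gamma_{\ell_4}(D_v)\\
&\times\int\prod_{b=1}^4d\mathcal M_{\ell_b}\;\mathbb S\;e^{\frac12L_u\sum\varepsilon(u)+\frac12L_v\sum\varepsilon(\bar u)}\prod_{u,\bar u}w(u,\bar u).
\end{aligned}}\tag{7.1}
$$

Here $u$ runs over the holes of bridges 2 and 4, and $\bar u$ over those of bridges 1 and 3. This includes $\mathcal G_{[K,K]}$. We conjecture that (7.1) also holds when all four bridges exceed one.

For $\mathcal G_{[K,K]}$ the construction can start from either channel. The two results agree because $w(u,\bar u)=w(\bar u,u)$. This symmetry was not built in: one argument of $w$ came from the mirror sum, and the other from the Bethe state.

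### 7.2 Three loops

The hole energies in (7.1) shift the arguments of $\mathbb S$. This allows us to write

$$
\mathcal G=H\,e^{\Phi(D_v)+\bar\Phi(D_u)+X(D_v,D_u)}\,\mathbb S,\qquad 
e^{X(j,\bar\jmath)}=\Big\langle\prod_{u,\bar u}w(u,\bar u)\,e^{\varepsilon(u)\varepsilon(\bar u)/2\Gamma_{\rm cusp}}\Big\rangle . \tag{7.2}
$$

Here $\bar\Phi$ is built from $\ell_1,\ell_3$. The average is over four independent, normalized twist-two ensembles (5.7), taken at $j$ for bridges 2 and 4 and at $\bar\jmath$ for bridges 1 and 3.

The extra exponential removes $\kappa_1$ from (5.9). At lowest order $M_{22}+2(O_{\rm e})_{22}=2$ and $M_{11}-2(O_{\rm o})_{11}=-1$. Since $\tilde\kappa$ is odd in the rapidity,

$$
X=2\Big\langle\Big(\sum\tilde\kappa_1(u)\Big)^2\Big\rangle\Big\langle\Big(\sum\tilde\kappa_1(\bar u)\Big)^2\Big\rangle-4\Big\langle\sum\kappa_2(u)\Big\rangle\Big\langle\sum\kappa_2(\bar u)\Big\rangle+O(g^6).
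$$

These Born averages follow by differentiating (5.2). The determinant $\mathcal D$ matters only for $\ell=2$. There the $n=1$ term of (4.7) contains $-\zeta_3g^3(\frac13\Lambda_1^3-\Lambda_1\tilde\Lambda_1^2+\Lambda_1\Lambda_2)$. For one bridge with $\ell\ge2$, to first order in $j$,

$$
\Big\langle\Big(\sum\tilde\kappa_1\Big)^2\Big\rangle=\tfrac{g^2}4\big[2\zeta_2-\delta_{\ell2}\zeta_3j\big],\qquad 
\Big\langle\sum\kappa_2\Big\rangle=-\tfrac{g^2}4\big[2\zeta_2+(2-\delta_{\ell2})\zeta_3j\big].
$$

The term of $X$ linear in $j$ therefore has the coefficient $X_1=g^4\zeta_2\zeta_3(2-\bar\alpha)(\alpha-2+\beta/4)$. From (6.3) and (6.4),

$$
\begin{gathered}
\Phi_1=(\alpha-2)(3\zeta_3g^2-20\zeta_5g^4)+\beta(10\zeta_5-\zeta_2\zeta_3)g^4,\\
\Phi_2=\tfrac14(2+\alpha)\zeta_2+\big(\tfrac32\alpha-3+\beta\big)\zeta_4g^2,\qquad \Phi_3=\tfrac1{24}(8\alpha+\beta)\zeta_3 .
\end{gathered}
$$

Through three loops, (6.5) gives

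$$
\begin{gathered}
c_{30}=-\mathsf c^3\Phi_3,\qquad c_{20}=\mathsf c^2\Phi_2,\qquad c_{11}=-\mathsf c-4\mathsf c^3\Phi_2\bar\Phi_2,\\
c_{10}=\mathsf b-\mathsf c\big(\Phi_1+X_1+2\mathsf b\Phi_2-2\mathsf c\Phi_2\bar\Phi_1+6\mathsf c^2\bar\Phi_2\Phi_3\big).
\end{gathered}\tag{7.3}
$$

Substitution reproduces (2.3) for all $\alpha,\beta,\bar\alpha,\bar\beta$. Thus (7.1) gives every three-loop logarithm of every frame. This includes the term $2\pi^2\zeta_3$ in $c_{10}$ of $\mathcal G_{[3,3]}$, for which [1] found $\frac{143}{60}\pi^2\zeta_3$.

### 7.3 Octagon

An all-loop test is the limit $\ell_b\to\infty$. Using (5.5) backwards, we write the integrand of (7.1) as $e^{4k_{00}+8k_0Mk_0}\,e^{\mathcal E}\prod_bd\mathcal M^0_{\ell_b}$, where

$$
\mathcal E=4\sum_b\big(Y_bO_{\rm e}Y_b+\tilde Y_bO_{\rm o}\tilde Y_b\big)-2Z_s(M+2O_{\rm e})Z_t+2\tilde Z_s(M-2O_{\rm o})\tilde Z_t . \tag{7.4}
$$

Here $Y_b$ belongs to bridge $b$, $Z_s=Y_2+Y_4-gL_ve_1$ and $Z_t=Y_1+Y_3-gL_ue_1$. The tilded sums have no logarithms.

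Setting $\mathcal D=1$ in (5.2) shows that each integration, together with its recoil operator, becomes a centered Gaussian average. Both $Y_b$ and $\Pi\tilde Y_b$ have covariance $k/2$. Single logarithms are therefore absent. The Gaussian mechanism for the double logarithms is that of [2], with the couplings now supplied by (5.4).

Consider the untilded variables. The first term of (7.4) gives a factor $\Delta_{\rm e}^{1/2}$ per bridge and changes the covariance to $\Sigma=\frac12k+2k\,\mathsf n_{\rm e}k$. Next let $R=(M+2O_{\rm e})^{-1}$. Since $\frac12O_{\rm e}^{-1}+(M^{-1})_{\rm ee}=-\frac12\mathsf n_{\rm e}^{-1}$, the Woodbury formula gives

$$
R-4\Sigma=\mathsf n_{\rm o}^{-1}\oplus O_{\rm e}^{-1},\qquad \det(\mathsf nR)=\Delta_{\rm BES}\Delta_{\rm e}.
$$

It follows that $R+4\Sigma$ has even block $O_{\rm e}^{-1}\mathsf nO_{\rm e}^{-1}$, with Schur complement $O_{\rm o}^{-1}$.

The two modes $(Z_s\pm Z_t)/2$ contribute

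$$
\det(1\pm4\Sigma R^{-1})^{-1/2}\exp\Big[\mp\tfrac12g^2(L_u\pm L_v)^2\,\big[(R\pm4\Sigma)^{-1}\big]_{11}\Big].
$$

The matrix elements are $(O_{\rm o})_{11}$ and $1$. All determinants together give $\Delta_{\rm BES}\Delta_{\rm e}^{3/2}\Delta_{\rm o}^{-1/2}$. The tilded variables give the same with even and odd exchanged. Hence

$$
\mathcal G_{\infty\infty\infty\infty}=H\,e^{4k_{00}+8k_0Mk_0}\Delta_{\rm BES}^2\,\Delta\;e^{-\frac18\Gamma_{\rm oct}(L_u+L_v)^2+\frac12g^2(L_u-L_v)^2}. \tag{7.5}
$$

The hard function, Eq. (8) of [3], is $H=\Delta_{\rm BES}^{-2}\Delta^{-2}\exp(4\Gamma_{\rm third}-\frac{\pi^2}2\Gamma_{\rm cusp})$. Here $\Gamma_{\rm third}$ is the constant in the large-rapidity limit of the loop exponent of the scalar pentagon measure [14]. In our notation that exponent is

$$
U-\log(\pi/\cosh\pi u)-k_{00}-2\kappa M\kappa+2\tilde\kappa M\tilde\kappa .
$$

At large $u$, $\kappa\to k_0+g\log(ue^{\gamma_{\rm E}})e_1$ and $\tilde\kappa\to-\frac\pi2ge_1$. Thus $4\Gamma_{\rm third}-\frac{\pi^2}2\Gamma_{\rm cusp}=-4k_{00}-8k_0Mk_0$, and

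$$
\log\mathcal G_{\infty\infty\infty\infty}=-\frac{\Gamma_{\rm oct}}8(L_u+L_v)^2+\frac{g^2}2(L_u-L_v)^2-\frac14\log\frac{\sinh4\pi g}{4\pi g}. \tag{7.6}
$$

This is the square of the exact null octagon [8], including its constant term.

## 8 Conclusions

At large spin, the mirror magnons on a bridge of length $\ell$ resum into $\ell-1$ holes. Their measure, form factor and cross-channel weight are given by (5.8), (1.1) and (5.9). The freedom left by crossing is fixed by the structure constants, and the description by holes does not break down for short bridges.

Several points remain open. We have not bounded the terms dropped in Sect. 4.2. The identification made in Sect. 7.1 could be established by computing the norm and the adjacent bridges at large spin and higher twist. A derivation for four long bridges would need exchanged operators beyond the $sl(2)$ sector. Finally, all ingredients of (7.1) are defined at finite coupling, but our argument is perturbative and does not address mixing with double-trace operators at the poles of $\Gamma(\ell-j)$.

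## A Proof of the determinant identity

Set $u=iz$ and first let $A_\pm$ be rational: $A_-=\prod(z-p)$ and $A_+=\prod(z+q)$. In all products and sums over $p$ and $q$, poles are counted with multiplicity $-1$. Both functions have degree $\ell\ge1$, and their zeros and poles lie in a small disc around the origin. Then $j=-\sum p-\sum q$. Define

$$
\begin{gathered}
W(z)=\prod\Gamma(\tfrac12+p-z)\prod\Gamma(\tfrac12+q+z),\qquad E=\prod_{p,q}\Gamma(1+p+q),\\
I=\frac1{N!}\int_{i\mathbb R}\prod_{m=1}^N\frac{dz_m}{2\pi i}\frac{\prod_mW(z_m)}{\prod_{m\ne n}\Gamma(z_m-z_n)},\qquad N=\ell-1 .
\end{gathered}
$$

We claim that

$$
\mathcal D\,E=\Gamma(\ell-j)\,I. \tag{A.1}
$$

For polynomial $A_\pm$ the contour integrals in (4.7) vanish, so $\mathcal D=1$. Then (A.1) is Gustafson's first integral [25,26]. It therefore suffices to show that the ratio of the two sides is unchanged when $A_\pm$ are multiplied by a common polynomial. Any pair can be reached in this way from one with $\ell=1$, so we start there.

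**Reduction to a finite minor.** Let $\mathcal H$ be the space of rational functions that vanish at infinity and have their poles in the disc. Let $\mathcal Th$ be the polar part in the disc of $\sum_{a\in\mathbb Z}\omega_a(z)h(z+a)$, with $\omega_0=1$. Then $\mathcal T-1$ has finite rank, and (4.7) is the Fredholm expansion of $\det\mathcal T$.

Take $P=\prod_{n=1}^N(z-s_n)$ with distinct $s_n$ in the disc. We have $\mathcal H=P^{-1}\mathcal H\oplus\mathcal U$, where $\mathcal U$ is spanned by the functions $1/(z-s_n)$. Multiplying $A_\pm$ by $P$ multiplies $\omega_a$ by $P(z)/P(z+a)$. The new operator is thus conjugate to the block of $\mathcal T$ on $P^{-1}\mathcal H$. By Jacobi's identity, $\mathcal D[PA]/\mathcal D[A]$ is the determinant of the block of $\mathcal T^{-1}$ on $\mathcal U$.

**The inverse at $\ell=1$.** Define

$$
V(z)=A_+(z)W(z-\tfrac12)=-A_-(z)W(z+\tfrac12),\qquad 
C(z)=\int_{i\mathbb R}\frac{dz'}{2\pi i}\frac{W(z')}{z-z'}\frac{\pi}{\cos\pi(z'-s)},
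$$

$$
h(z)=A_+(z)C(z-\tfrac12)-A_-(z)C(z+\tfrac12)+\mathbf 1_{|{\rm Re}\,z|<1/2}\,\frac{\pi V(z)}{\sin\pi(z-s)} .
$$

The last term compensates the jumps of $C$ at ${\rm Re}\,z=\pm\frac12$. So $h$ is meromorphic, has poles only in the disc, and decays at infinity. Hence $h\in\mathcal H$.

For $z$ in the disc the sums over $a$ telescope, with boundary terms $O(a^{j-1})$:

$$
\sum_{a\ge1}\omega_ah(z+a)=A_-C(z+\tfrac12),\qquad \sum_{a\le-1}\omega_ah(z+a)=-A_+C(z-\tfrac12).
$$

The full sum is $\pi V(z)/\sin\pi(z-s)$, and therefore $\mathcal Th=V(s)/(z-s)$.

**The minor.** The component of $h$ in $\mathcal U$ is fixed by its first $N$ coefficients at infinity. There $C\sim\sum_{m\ge0} C_m(s)z^{-m-1}$. The $m$-th term contributes $(m+1-j)C_m(s)z^{-m-1}$ to $h$, plus faster-decaying powers. Thus

$$
\frac{\mathcal D[PA]}{\mathcal D[A]}=\frac{\Gamma(N+1-j)}{\Gamma(1-j)}\,\frac{\det C_{m-1}(s_n)}{\det s_n^{m-1}\;\prod_nV(s_n)} .
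$$

We apply Andréief's formula and the Cauchy determinant for $1/\cos\pi(z_m-s_n)$. This gives

$$
\frac{\det C_{m-1}(s_n)}{\det s_n^{m-1}}=I[PA]\prod_{m<n}\frac{\sin\pi(s_m-s_n)}{\pi(s_m-s_n)} .
$$

The reflection formula for the Gamma function gives

$$
\frac{E[PA]}{E[A]}=\prod_nV(s_n)\prod_{m<n}\frac{\pi(s_m-s_n)}{\sin\pi(s_m-s_n)} .
$$

Since $I[A]=1$, the ratio of the two sides of (A.1) is unchanged. This proves (A.1).

**General weights.** Both sides of (A.1) are power series in the sums $\sum p^n$ and $\sum q^n$, with coefficients that depend only on $\ell$. Any finite set of these sums is independent if there are enough zeros and poles. The identity therefore holds coefficient by coefficient.

For the functions (5.1) the $n$-th sums are $O(g^n)$. They are generated by

$$
\sum e^{-qt}=\ell J_0-\sum_n(\Lambda_n+i\tilde\Lambda_n)J_n,\qquad \sum e^{-pt}=\ell J_0-\sum_n(\Lambda_n-i\tilde\Lambda_n)J_n .
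$$

Using $\log\Gamma(1+z)=-\gamma_{\rm E}z+\int_0^\infty\frac{dt}{t}\frac{e^{-zt}-1+zt}{e^t-1}$, we find

$$
\begin{aligned}
\log W&=\ell\,U(u)+2\Lambda\cdot(\kappa-k_0)+2\tilde\Lambda\cdot\Pi\tilde\kappa+\gamma_{\rm E}j,\\
\log E&=\ell^2k_{00}-2\ell\,\Lambda\cdot k_0+\Lambda k\Lambda+\tilde\Lambda k\tilde\Lambda+\ell\gamma_{\rm E}j .
\end{aligned}\tag{A.2}
$$

Inserting these into (A.1) gives (5.2).

## B Electrostatics on the cylinder

Place real charges $q_m$ at the rapidities $u_m$, and let $q=\sum q_m$. Consider

$$
\mathcal V=-\tfrac14\xi_{\rm e}O_{\rm e}^{-1}\xi_{\rm e}-\tfrac14\xi_{\rm o}O_{\rm o}^{-1}\xi_{\rm o}+2\sum_mq_m\big[\xi_{\rm e}\cdot\kappa(u_m)-\xi_{\rm o}\cdot\tilde\kappa(u_m)\big].
$$

Its maximum over $\xi$ is $\frac12\sum_{m,n}q_mq_n$ times the left-hand side of (5.5) at $(u_m,u_n)$.

We now compute the same maximum in position space. Write $q\log(gx)+\varphi=\int d\nu(v)\log(u-v)$, with $\nu$ of total mass $q$ on $[-2g,2g]$. Then

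$$
\tfrac12\iint d\nu\,d\nu'\log|v-v'|=\tfrac12q^2\log g-\tfrac14\xi\,\mathsf n^{-1}\xi .
$$

Next use (A.2) with $\ell\to q$ and $A_+=A_-$. The Gamma functions in $W$ and $E$ pair up by reflection, and

$$
\begin{aligned}
\mathcal V={}&\frac12\iint d\nu\,d\nu'\log\frac{|\sinh\pi(v-v')|}{\pi g}+\sum_mq_m\int d\nu\log\frac{\pi}{\cosh\pi(u_m-v)}\\
&+q^2k_{00}-q\sum_mq_mU(u_m).
\end{aligned}
$$

Set $T=\tanh2\pi g$, $\tanh\pi v=T\cos\vartheta$ and $y=\tanh\theta(u)$. Then $T\tanh\pi u=2y/(1+y^2)$, and

$$
\frac{\sinh\pi(v-v')}{\cosh\pi v\cosh\pi v'}=T(\cos\vartheta-\cos\vartheta'),\qquad 
\frac{\cosh\pi(u-v)}{\cosh\pi u\cosh\pi v}=\frac{|1-ye^{i\vartheta}|^2}{1+y^2}.
$$

The factors $\cosh\pi v$ cancel in $\mathcal V$ because $\nu$ has mass $q$. Expand $d\nu=(q+\sum_n\nu_n\cos n\vartheta)\,d\vartheta/\pi$. The first line of $\mathcal V$ becomes

$$
\frac{q^2}2\log\frac{\pi T}{2g}+q\sum_mq_m\log\frac{1+y_m^2}{\cosh\pi u_m}+\sum_{n\ge1}\frac1n\Big(\nu_n\sum_mq_my_m^n-\frac{\nu_n^2}4\Big).
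$$

Its maximum lies at $\nu_n=2\sum_mq_my_m^n$ and equals $\frac12\sum q_mq_n\log\Xi(u_m,u_n)$, with

$$
\Xi(u,u')=\frac{\pi T}{2g}\,\frac{(1+y^2)(1+y'^2)}{\cosh\pi u\,\cosh\pi u'\,(1-yy')^2}.
$$

This is (5.6), and so (5.5) is proved. Finally,

$$
T(\tanh\pi u-\tanh\pi u')=\frac{2(y-y')(1-yy')}{(1+y^2)(1+y'^2)} .
$$

Hence $\Xi\,\sinh\pi(u-u')/\pi=(y-y')/[g(1-yy')]$, which yields (1.1).

## C Weak-coupling expansions

The kernel elements we need are

$$
\begin{gathered}
k_{00}=-2\zeta_2g^2+9\zeta_4g^4,\qquad k_{01}=-3\zeta_3g^3+20\zeta_5g^5-175\zeta_7g^7,\\
k_{02}=\tfrac12\zeta_2g^2-4\zeta_4g^4,\qquad k_{03}=\tfrac13\zeta_3g^3-5\zeta_5g^5,\\
k_{11}=\zeta_2g^2-6\zeta_4g^4+50\zeta_6g^6,\qquad k_{12}=\zeta_3g^3,\qquad k_{13}=\zeta_4g^4,
\end{gathered}
$$

up to higher orders, together with $k_{0n}\simeq\zeta_ng^n/n$ for $n\ge2$. We also use

$$
\begin{aligned}
\mathsf c&=2g^2-4\zeta_2g^4+44\zeta_4g^6-(438\zeta_6+16\zeta_3^2)g^8+\dots,\\
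\mathsf b&=-12\zeta_3g^4+(16\zeta_2\zeta_3+80\zeta_5)g^6-(168\zeta_3\zeta_4+80\zeta_2\zeta_5+700\zeta_7)g^8+\dots
\end{aligned}
$$

At twist two, $\eta_1=j/2g$, and the rows $n\ge2$ of $M^{-1}\eta=Z$ fix the other modes. For $\mathcal X(z)=\exp\sum_n\eta_n(z/g)^n/n$ they give

$$
\log\mathcal X=\frac{jz}{2g^2}-(\zeta_2-8\zeta_4g^2+\zeta_3j)z^2+\big(\tfrac23\zeta_3-10\zeta_5g^2-\zeta_4j\big)z^3-\tfrac12\zeta_4z^4+\dots \tag{C.1}
$$

At leading order, $\mathcal X=e^{jz/2g^2}/\hat\Gamma_1(-z)^2$. Inserting these modes into (6.2) gives (6.3).

For $\ell=2,3$ it is quicker to use (4.5) than the hole integral. Two-magnon terms start at $2\ell+4$ loops [11], so $\mathcal B_\ell=1+\langle\mathcal I\rangle$ suffices. In the first term of (4.5), positive and negative $a$ contribute equally. For $a>0$ put $x=ig/z$, so that $u=i(g^2/z-z)$, and let $\mathsf x_a=-ig\,x(u+ia)$. This term becomes

$$
2g^{2\ell+2}\,[z^{\ell+1}]\;\mathcal X(z)\sum_{a\ge1}\frac{(1+z/\mathsf x_a)^2\,e^{-\lambda_+(u+ia)}}{a\,\mathsf x_a^\ell\,(1+g^2/\mathsf x_a^2)}\prod_{n=1}^{a-1}\frac1{r(u+in)}, \tag{C.2}
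$$

where $[z^n]$ extracts a Laurent coefficient.

The second term of (4.5) starts one order later. It picks up the pole of $1/r$ and equals $jg^{2\ell+2}\sum_{m,n\ge1}(m+n)/(mn)^{\ell+2}$. Through next-to-leading order,

$$
\begin{aligned}
\frac{\mathcal B_\ell-1}{2g^{2\ell+2}}={}&j\,\zeta_{\ell+1}\zeta_{\ell+2}+[z^{\ell+1}]\,\mathcal X(z)\sum_{a\ge1}\frac{a}{(a-z)^{\ell+2}}\\
&\times\left[1-\frac{\ell g^2}{z(a-z)}-\frac{(\ell+3)g^2}{(a-z)^2}+\frac j2\Big(\frac1{a-z}+\sum_{n=1}^{a-1}\frac2{n-z}\Big)\right].
\end{aligned}\tag{C.3}
$$

The single sums are $\sum_aa/(a-z)^{p+1}=\sum_m\binom{p+m}{m}\zeta_{p+m}z^m$. For $\ell=2$ the nested sum reduces by Euler's formulas:

$$
\begin{aligned}
\sum_{a\ge1}\frac a{(a-z)^4}\Big(\frac1{a-z}+\sum_{n<a}\frac2{n-z}\Big)={}&\tfrac32\zeta_4+(10\zeta_5-2\zeta_2\zeta_3)z+\big(\tfrac{55}3\zeta_6-\zeta_3^2\big)z^2\\
&+(35\zeta_7+2\zeta_3\zeta_4)z^3+\dots
\end{aligned}
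$$

This gives (6.4). At $\ell=1$, Eq. (C.3) reproduces (6.3) through three loops, which checks the steps from (4.5) to (5.4).

## References

1. A.V. Belitsky, *Flux tube and crossing*, arXiv:2611.39128.
2. A.V. Belitsky, *Null octagon as hole gas*, arXiv:2612.17063.
3. A. Georgoudis, *Large-spin structure constants of $\mathcal N=4$ SYM at any coupling*, arXiv:2611.38154.
4. L.F. Alday, B. Eden, G.P. Korchemsky, J. Maldacena, E. Sokatchev, arXiv:1007.3243.
5. L.F. Alday, A. Bissi, arXiv:1305.4604.
6. G.P. Korchemsky, arXiv:1905.01444.
7. F. Coronado, arXiv:1811.00467.
8. A.V. Belitsky, G.P. Korchemsky, arXiv:1907.13131.
9. B. Basso, S. Komatsu, P. Vieira, arXiv:1505.06745.
10. B. Basso, V. Gonçalves, S. Komatsu, P. Vieira, arXiv:1510.01683.
11. B. Basso, A. Georgoudis, A. Klemenchuk Sueiro, arXiv:2207.01315.
12. D. Chicherin, J. Drummond, P. Heslop, E. Sokatchev, arXiv:1512.02926.
13. S. Caron-Huot, F. Coronado, arXiv:2106.03892.
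14. B. Basso, A. Sever, P. Vieira, arXiv:1306.2058.
15. B. Basso, L.J. Dixon, G. Papathanasiou, arXiv:2001.05460.
16. N. Beisert, B. Eden, M. Staudacher, hep-th/0610251.
17. B. Basso, arXiv:1010.5237.
18. N. Gromov, V. Kazakov, S. Leurent, D. Volin, arXiv:1405.4857.
19. A.V. Belitsky, A.S. Gorsky, G.P. Korchemsky, hep-th/0601112.
20. B. Basso, A.V. Belitsky, arXiv:1108.0999.
21. B. Basso, F. Coronado, S. Komatsu, H.T. Lam, P. Vieira, D.-l. Zhong, arXiv:1701.04462.
22. A. Borodin, A. Okounkov, Integral Equations Operator Theory 37 (2000) 386.
23. C. Bercini, A. Homrich, P. Vieira, arXiv:2210.04923.
24. D. Chicherin, A. Georgoudis, V. Gonçalves, R. Pereira, arXiv:1809.00551.
25. R.A. Gustafson, Trans. Amer. Math. Soc. 341 (1994) 69.
26. S.E. Derkachov, A.N. Manashov, arXiv:1611.09593.
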